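\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\F{\mathcal F}
\def\N{\mathcal N}
\def\Q{\mathcal Q}
\def\e{\mathbf e}
\def\n{\mathbf n}
\def\ve{\varepsilon}
\def\vt{\vartheta}
\def\dist{\operatorname{dist}}
\def\step#1{\medskip\noindent{\bf #1.}\ }

\begin{document}
\title{\bf Non-existence of Sticky Solutions\\ for Smooth and Analytic Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a classical solution of the pressureless gas equations in dimension $n\ge2$ may have no global continuation as a sticky solution. This happens (i) for certain real analytic data without vacuum, and (ii) for every smooth initial density, with a suitable velocity in $C^\infty_c$. Moreover, for every smooth density, Lipschitz continuity of the velocity is the exact threshold for local existence.
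\end{abstract}

\section{Introduction}
The density and velocity of a pressureless gas in $\R^n$ are governed by the Cauchy problem
\begin{equation}\label{SP}
\partial_t\rho+\operatorname{div}(\rho v)=0,\qquad
\partial_t(\rho v)+\operatorname{div}(\rho v\otimes v)=0,
\end{equation}
\begin{equation}\label{ic}
\rho(0,\cdot)=\bar\rho,\qquad v(0,\cdot)=\bar v .
\end{equation}
In Zeldovich's model \cite{Z}, particles move freely until they collide, and then merge, conserving mass and momentum. For $n=1$ this rule leads to a complete global theory \cite{BG,ERS,HW,NS}. For $n\ge2$, a Lagrangian notion of sticky solution was introduced by Sever \cite{S}. Bressan and Nguyen \cite[Theorem 1]{BN} found a density in $C_c^\infty$ and a continuous velocity for which no such solution exists, even for a short time. They also indicated that the velocity can be made H\"older continuous. In the positive direction, Bianchini and Daneri \cite{BD} proved existence and uniqueness for a comeager set of measure-valued data. For generic analytic data, solutions have been continued locally past the first singularity in two and three dimensions \cite{BCH1,BCH2,CEH}.

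The example in \cite{BN} uses infinitely many clouds of gas separated by vacuum, with collisions accumulating at $t=0$. This requires an unbounded velocity gradient. It leaves open whether a flow that starts out smooth can always be continued as a sticky solution. We prove that it cannot. In every dimension $n\ge2$:
\begin{itemize}
\item There are a \emph{real analytic, everywhere positive} density and a \emph{real analytic}, globally Lipschitz velocity with no global sticky solution (Theorem~\ref{T1}). If $n\ge3$, the velocity can also be bounded (Theorem~\ref{T2}).
\item For \emph{every} smooth density, there is a velocity in $C_c^\infty$ with no global sticky solution (Theorem~\ref{T3}).
\item For every smooth density and every modulus $\omega$ with $\omega(r)/r\to\infty$ as $r\to0$, there is a velocity with this modulus of continuity and no local sticky solution (Theorem~\ref{T4}). This is optimal, since Lipschitz velocities always yield a local solution.
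\end{itemize}
For $n=2$ our analytic velocity grows linearly, and we do not know whether it can be bounded. The velocities we construct are special, and nothing is claimed about generic data.

All the examples rest on one obstruction. A point mass sits at the origin, and a stream of particles converges on it with a total momentum that keeps turning. The point mass cannot stay, because it would absorb momentum. It cannot leave either: by conservation of angular momentum it must leave along a fixed ray, and no mass is sent along that ray to push it. This is a continuous relative of the bullet paradox of \cite{BN}, see also \cite[Figure 1]{BCH1}. The idea of making bullets by collapsing a smooth cloud also comes from \cite{BN}.

Section 2 defines sticky solutions and collects their basic properties. Section 3 studies particles converging to a point, and Section 4 proves the obstruction. Section 5 deals with analytic data, and Section 6 with arbitrary smooth densities.

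\section{Sticky solutions}
Throughout, $\bar\rho$ is a probability measure with finite second moment and $\bar v\in L^2(\bar\rho)$. Multiplying $\bar\rho$ by a constant does not affect the dynamics, so we shall often omit normalizations.

\begin{definition}\label{D1}
Let $\Omega$ be a Polish space with a Borel probability measure. Let $X_t:\Omega\to\R^n$, $0\le t\le T$, be measurable maps such that $X_0$ has law $\bar\rho$, and set $V_t=\E[\bar v(X_0)\,|\,X_t]$. We call $X$ a \emph{sticky solution} of \eqref{SP}--\eqref{ic} on $[0,T]$ if:
\begin{itemize}
\item[(W)] almost every trajectory is absolutely continuous, and $\dot X_t=V_t$ a.s., for a.e.\ $t$;
\item[(S)] for $y,y'$ in a set of full measure, $X_s(y)=X_s(y')$ implies $X_t(y)=X_t(y')$ for all $t\ge s$.
\end{itemize}
\end{definition}

If a measurable map $g$ is constant on the level sets of a measurable map $f$, then $g$ is a.s.\ a Borel function of $f$. To see this, use Lusin's theorem to exhaust $\Omega$ by compact sets on which both maps are continuous. Hence (S) implies that the completed $\sigma$-algebras $\F_t=\sigma(X_t)$ \emph{decrease} with $t$. In particular each $X_t$ is a function of $X_0$. We may thus take $(\Omega,X_0)=(\R^n,\mathrm{id})$, identifying particles with their initial positions. Sets of particles are identified up to null sets.

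\begin{remark}
In \cite[Definition 3]{BN}, (S) is required at every point, and $V_t=\E[g|X_t]$ for some $g\in L^2$ with $\E[g|X_0]=\bar v(X_0)$. Since $\F_t\subset\F_0$, every such solution satisfies Definition~\ref{D1}. Our non-existence results therefore hold in the sense of \cite{BN,S}.
\end{remark}

As in \cite{BD,De}, the velocity is a backward martingale: $V_t=\E[V_s|\F_t]$ for $s\le t$. By continuity of the trajectories $\F_t\uparrow\F_0$ as $t\downarrow0$, so $V_t\to V_0$ in $L^2$. Conditioning $X_t=X_0+\int_0^tV_s\,ds$ on $\F_t$ gives
\begin{equation}\label{bar}
X_t=\E[X_0+tV_0\,|\,\F_t],\qquad X_t-tV_t=\E[X_0\,|\,\F_t].
\end{equation}
We shall often use the following obvious fact:
\begin{equation}\label{rest}
G\in\F_t,\quad V_0=0\text{ on }G\qquad\Longrightarrow\qquad V_s=0\text{ on }G\text{ for all }s\le t .
\end{equation}
Three operations produce new sticky solutions.
\begin{itemize}
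\item One can \emph{restart} at time $s$, with positions $X_s$ and velocities $V_s$.
\item One can restrict $X$ to a \emph{subsystem}, that is, to a set $G$ belonging to $\F_t$ for all $t<T$.
\item One can \emph{condition} on almost any value of an $\F_T$-measurable variable $\zeta$. Indeed, $\E[(\dot X_t-V_0)\varphi(X_t)|\zeta]=0$ for a.e.\ $t$ and for a countable dense set of test functions $\varphi$.
\end{itemize}

\begin{lemma}\label{L1}
Let $S=\|\bar v\|_{L^\infty(\bar\rho)}\le\infty$. Let $\Psi(t,x,v)\ge0$ be continuous, convex in $v$, of at most quadratic growth, and Lipschitz in $x$ with constant $C(1+|v|)$. Assume that
\[
\Psi(t,x+(t-s)v,v)\le\Psi(s,x,v)\qquad\text{for }s<t,\ |v|\le S .
\]
If $\Psi(0,X_0,V_0)=0$ a.s., then $\Psi(t,X_t,V_t)=0$ a.s., for every $t$.
\end{lemma}
\begin{proof}
The increments of $V$ are orthogonal in $L^2$, hence $\|X_t-X_s-(t-s)V_s\|_2\le(t-s)\|V_t-V_s\|_2$. By Jensen's inequality and the assumptions,
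\[
\E\Psi(t,X_t,V_t)\le\E\Psi(t,X_t,V_s)\le\E\Psi(s,X_s,V_s)+C'(t-s)\|V_t-V_s\|_2 .
\]
Sum over a partition of mesh $h$. By orthogonality, the total error is at most $C'\sqrt{hT}\,\|V_0\|_2$. Now let $h\to0$.
\end{proof}

\begin{lemma}\label{L2}
Let $\Pi$ be the projection on some of the coordinates, possibly all of them.
\begin{itemize}
\item[(a)] If $\Pi x\wedge\Pi\bar v(x)=0$, then $\Pi X_t\wedge\Pi V_t=0$. Along a.e.\ trajectory, the direction of $\Pi X_t$ is constant on every time interval where $\Pi X_t\ne0$.
\item[(b)] Let $\Pi\bar v(x)=u_0(\Pi x)$ with $u_0$ Lipschitz. If the maps $y\mapsto y+tu_0(y)$, $t\le T$, have uniformly Lipschitz inverses, then $\Pi X_t=\Pi(X_0+tV_0)$.
\item[(c)] Let $|\bar v|\le S$, let $U$ be open, and let $\bar v=0$ where $\dist(x,\partial U)<d$. Then $\{X_t\in U\}=U$ for $t<d/S$.
\end{itemize}
\end{lemma}
\begin{proof}
We use Lemma~\ref{L1}. For (a), take $\Psi=|\Pi x\wedge\Pi v|$.

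For (b), define $u$ by $u(t,y+tu_0(y))=u_0(y)$, and let $L$ be a Lipschitz constant for all the $u(t,\cdot)$. Since $u(t,y+(t-s)u(s,y))=u(s,y)$, we can take $\Psi=e^{-Lt}|\Pi v-u(t,\Pi x)|$. Then $\Pi\dot X_t=u(t,\Pi X_t)$, and this ODE has unique solutions.

For (c), take $\Psi=|v|\,(d-St-\dist(x,\partial U))_+$. Up to any time $t<d/S$, velocities vanish in a fixed neighborhood of $\partial U$. Hence a trajectory that meets $\partial U$ is constant.
\end{proof}

In particular, if $\bar v$ has Lipschitz constant $L$ and $T<1/L$, then the free flow is the unique sticky solution on $[0,T]$.

\section{Particles converging to a point}
\begin{definition}
Given a unit vector $e$, let $H=\{x\cdot e<0\}$ and $H^+=\{x\cdot e>0\}$. The initial data are \emph{one-sided} if $\bar v(x)=-a(x)x$, where $a\ge0$ on $H$, $a\le0$ on $H^+$, and $a=0$ on $\partial H$.
\end{definition}

In this section $X$ is a sticky solution on $[0,T]$ with one-sided data. We have $V_0\cdot e\ge0$, with equality only where $V_0=0$. By \eqref{rest}, the same is true of $V_t$. Together with Lemma~\ref{L2}(a), this describes almost every trajectory.
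\begin{itemize}
\item A particle starting in $H$ moves inward along its ray until its \emph{arrival time} $\sigma$ at the origin. We set $\sigma=\infty$ if it does not arrive, or does not start in $H$.
\item A particle that leaves the origin does so along a ray in $H^+$.
\item Particles in $H^+$ move outward along their rays, and particles in $\partial H\setminus\{0\}$ are at rest.
\end{itemize}
Call a set $A\subset H$ \emph{star-shaped} if, outside a $\bar\rho$-null set of points, $x\in A$ and $0<\lambda<1$ imply $\lambda x\in A$. Particles on one ray cannot overtake each other, so the set $A_t=\{\sigma\le t\}$ is star-shaped.

The next lemma shows that $A_t$ is determined by the data. It is a form of the variational principle of \cite{ERS}; for spherically symmetric entropy solutions, a formula of this kind is proved in \cite{CHT}. Here we need it for an arbitrary sticky solution.

\begin{lemma}\label{L3}
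For $0<t\le T$, the set $A_t$ is the largest minimizer, among star-shaped sets, of
\[
J_t(A)=\int_A|x|\,(1-t\,a(x))\,d\bar\rho(x).
\]
\end{lemma}
\begin{proof}
Let $A$ be star-shaped, and let $G\in\F_s$ with $G\subset\{X_s\in H\}$. We claim that
\begin{equation}\label{cut}
\int_{G\cap A}|X_s|\,d\bar\rho\le J_s(G\cap A),\qquad
\int_{G\setminus A}|X_s|\,d\bar\rho\ge J_s(G\setminus A).
\end{equation}
For $r\le s$, the direction $x/|x|=X_r/|X_r|$ is $\F_r$-measurable on $G$. By \eqref{bar} we have $\int_G|X_s|\,d\bar\rho=J_s(G)$, so it suffices to prove the first inequality. Put $k(r)=r^{-1}\int_{G\cap A}(|X_r|-|X_0|)\,d\bar\rho$. The second identity in \eqref{bar} gives, for a.e.\ $r<s$,
\[
r^2k'(r)=\int_{G\cap A}\big(|X_0|-\E[\,|X_0|\,|\F_r]\big)\,d\bar\rho
=\int_G\operatorname{Cov}\big(1_A,|X_0|\,\big|\,\F_r\big)\,d\bar\rho\le0 .
\]
Indeed, on each ray $1_A$ is a nonincreasing function of $|X_0|$. Hence $k(s)\le k(0+)=-\int_{G\cap A}a|x|\,d\bar\rho$, proving the claim.

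Taking $s=t$ and $G=H\setminus A_t$, we find $J_t(A\setminus A_t)>0$ unless $A\setminus A_t$ is null. Next, take a partition $(t_i)$ of $[0,t]$ with mesh $h$, and let $G_i=\{t_i<\sigma\le t_{i+1}\}\in\F_{t_i}$. Since $a\ge0$ on $H$, \eqref{cut} yields
\[
J_t(A_t\setminus A)\le\sum_iJ_{t_i}(G_i\setminus A)\le\sum_i\int_{G_i}|X_{t_i}|\,d\bar\rho\le\sqrt{hT}\,\|V_0\|_2 .
\]
Thus $J_t(A_t\setminus A)\le0$. It follows that $J_t(A)\ge J_t(A_t)$, with equality only if $A\subset A_t$.
\end{proof}

The minimization can be performed on each ray separately. Let $\mu$ be the law of $\sigma$, and define
\[
M(t)=\int_{A_t}x\,d\bar\rho,\qquad b(t)=\E[X_0\,|\,\sigma=t]\in H,\qquad \Xi(t)=-\frac{b(t)}{|b(t)|}.
\]
Then $dM=b\,d\mu$. On an interval where $M$ is $C^1$, the vector $\Xi(t)$ is thus the direction of $-M'(t)\neq0$, for $\mu$-a.e.\ $t$.

\begin{lemma}\label{L4}
(i) Almost every particle with $\sigma<T$ leaves the origin at once, in the direction $\Xi(\sigma)$.

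(ii) Let $\bar\rho$ be absolutely continuous. Assume that $\mu$ has an atom at $t_0<T$, and that $\Xi(t)\ne\Xi(t_0)$ for $\mu$-a.e.\ other $t<T$. Then, for $t_0<t\le T$, the only mass on the open ray with direction $\Xi(t_0)$ is the set $\{\sigma=t_0\}$. It is located at $(1-t/t_0)\,b(t_0)$ and has velocity $-b(t_0)/t_0$.
\end{lemma}
\begin{proof}
For a.e.\ $t$ we have $V_t=0$ on $Z_t=\{X_t=0\}$. Then \eqref{bar} gives $\int_{Z_t}x\,d\bar\rho=0$. Since $Z_t\subset H\cup\{0\}$, the set $Z_t\cap H$ is null. By Fubini's theorem, a.e.\ particle from $H$ spends only one instant at the origin.

Let $\zeta=X_T/|X_T|$. On $\{X_t\in H^+\}$ this vector is $\F_t$-measurable and parallel to $X_t-tV_t$. By \eqref{bar}, the integral of $x\wedge\zeta$ over $\{X_t\in H^+\}$ is zero. Particles starting outside $H$ do not contribute, so
\[
\int_{\{\sigma<t\}}x\wedge\zeta\,d\bar\rho=0\qquad\text{for all }t\le T .
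\]
By (S), $\zeta$ is a function of $\sigma$ on $\{\sigma<T\}$. Therefore $b(\sigma)\wedge\zeta=0$. Since $b\in H$ and $\zeta\in H^+$, this proves (i).

In case (ii) the ray carries no initial mass, so by (i) it contains only the cluster $\{\sigma=t_0\}$. By \eqref{bar}, its position is $\E[X_0+tV_0|\sigma=t_0]$. This affine function equals $b(t_0)$ at $t=0$ and vanishes at $t=t_0$.
\end{proof}

\section{Cauchy problems with no global solution}
\begin{proposition}\label{P1}
Consider one-sided data with $\bar\rho(\{0\})>0$ and $\bar v=0$ on $H^+$. Let $A_t,\mu,\Xi$ be determined from the data as in Lemma~\ref{L3}, and let $t_*=\inf\{t:\bar\rho(A_t)>0\}<\infty$. Assume:
\begin{itemize}
\item[(R)] for each unit vector $p$ there is $t>t_*$ such that $\mu\{s<t:\Xi(s)=p\}=0$.
\end{itemize}
Then there is no sticky solution on $[0,T]$ for any $T>t_*$.
\end{proposition}
\begin{proof}
Suppose there is one, and let $z(t)$ be the trajectory of the point mass. If $z(t)=0$ for some $t>t_*$, then $z=0$ on $[0,t]$. All the particles with $\sigma<t$ would stick to it and remain at the origin, against Lemma~\ref{L4}(i). Hence, for all $t>t_*$, the point $z(t)$ lies on a fixed open ray in $H^+$. Call its direction $p$.

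Choose $t\le T$ as in (R), and let $G\in\F_t$ be the set of particles lying on this ray at time $t$. By Lemma~\ref{L4}(i), almost none of them comes from $H$. Thus $V_0=0$ on $G$. By \eqref{rest} the point mass has not moved, a contradiction.
\end{proof}

When we apply these results after a restart, we continue to measure time from the original initial instant. If vacuum is allowed, Proposition~\ref{P1} leads quickly to a smooth counterexample.

\begin{example}
Let $\bar v(x)=-a(|x|)x$, where $a$ is smooth, $a=1$ on $[0,1]$, $a'<0$ on $(1,2)$, and $a=0$ on $[2,\infty)$. This is a gradient field in $C_c^\infty$. Let $p(r)=\cos(r-1)\e_1+\sin(r-1)\e_2$, and in polar coordinates set
\[
\bar\rho(r\theta)=\chi_0(r)+\chi_1(r)\,\psi(-\theta\cdot p(r)).
\]
Here $\chi_0,\chi_1,\psi\ge0$ are smooth, and positive exactly on $(\frac13,\frac23)$, $(1,2)$ and $(\cos\frac12,\infty)$ respectively.

By Lemma~\ref{L2}(b), the flow is free for $t<1$. At $t=1$ the mass in the unit ball becomes a point mass at rest at the origin, and the state is one-sided with $e=\e_1$. The integrand of $J_t$ is nonpositive exactly on the star-shaped set $\{t\,a(r)\ge1\}$. So the sphere of initial radius $r\in(1,2)$ arrives at time $1/a(r)$, with $\Xi=p(r)$. Since $p$ is injective, (R) holds. No sticky solution exists beyond $t=1$, the very time when the classical solution blows up.
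\end{example}

An analytic function cannot have a plateau, so analytic data need a different way of forming the point mass. We shall use a curve of mass whose particles first merge in pairs.

\begin{example}\label{E2}
In the plane, consider the curve
\[
\gamma(\xi)=(\xi,f(\xi)),\qquad f(\xi)=-(\xi^2-1)(\xi^2-4)e^{-\xi^2}.
\]
Write $\gamma=r\,\n(\vt)$, where $r=|\gamma|$, $\n(\vt)=(\sin\vt,-\cos\vt)$ and $\vt(0)=0$. The angle $\vt(\xi)$ is odd. From $r^2\vt'=\xi f'-f$ we obtain
\[
\vt'=PW,\qquad P(\xi)=2\xi^6-13\xi^4+13\xi^2+4,\qquad W(\xi)=e^{-\xi^2}/r^2 .
\]
As a cubic in $\xi^2$, $P$ has a negative root, and $P(1)>0>P(2)$. So $P$ has exactly two positive zeros $\xi_1\in(1,2)$ and $\xi_2>2$, both simple. On $[0,\infty)$, the angle $\vt$ first increases to $\vt(\xi_1)\in(\frac\pi2,\pi)$, then decreases to $\vt(\xi_2)\in(0,\frac\pi2)$, and finally increases toward $\frac\pi2$. Define $\xi_0\in(0,1)$ by $\vt(\xi_0)=\vt(\xi_2)$, and let
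\[
I=\{\xi_0<|\xi|<\xi_2\}.
\]
Apart from finitely many values of $\xi$, each $\xi\in I$ has exactly one \emph{partner} in $I$ on the same ray. The points $\gamma(\xi)$ with $\xi\notin I$ lie on distinct rays in $\{x_2<0\}$.

For $\ell\in\R^2$ put $q(\vt)=\exp(\vt+\ell\cdot\n(\vt))$. The directions $\n(\vt(\xi))$, $\xi\in I$, fill neighborhoods of $\pm\e_1$ in the circle. Hence $\int_Iq(\vt)W\,d\xi\to\infty$ as $|\ell|\to\infty$. We choose $\ell$ to be a minimizer, so that
\begin{equation}\label{mom}
\int_Iq(\vt)\,\n(\vt)\,W\,d\xi=0 .
\end{equation}
Given $0<s<T$ and a small $\ve>0$, define
\[
\tau(\xi)=T(1+\ve P(\xi)),\qquad m(\xi)=\frac{c\,\tau\,q(\vt)\,W}{r},\qquad
x(t,\xi)=\Big(1-\frac t{\tau(\xi)}\Big)\gamma(\xi),
\]
where $c$ is such that $\int m=1$. All these functions are real analytic, $m$ is positive with Gaussian decay, and the velocity $-\gamma/\tau$ is bounded and Lipschitz. Since $P$ is bounded below and $P-\xi P'$ is bounded above, we can fix $\ve$ so small that $\tau>s$ and
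\begin{equation}\label{mono}
\partial_\xi x_1(t,\xi)=1-\frac tT\,\frac{1+\ve(P-\xi P')}{(1+\ve P)^2}\ \ge\ \text{const}>0\qquad\text{for }0\le t\le s .
\end{equation}
\end{example}

\begin{lemma}\label{L5}
At time $s$, let the particle $\xi$ have position $x(s,\xi)$ and velocity $-\gamma/\tau$, with mass distribution $m\,d\xi$. This problem has exactly one sticky solution on $[s,T]$, and none on any longer interval.
\end{lemma}
\begin{proof}
{\bf 1.} The definitions give
\begin{equation}\label{key}
m\,\gamma/\tau=c\,q(\vt)\n(\vt)W,\qquad m\,x(T,\cdot)=c\,T\ve\,q(\vt)\n(\vt)\,\vt' .
\end{equation}
Since $\vt(\xi_0)=\vt(\xi_2)$, it follows that $\int_I\varphi(\vt)\,x(T,\xi)\,m\,d\xi=0$ for every bounded $\varphi$. In other words, the barycenter of each pair of partners reaches the origin exactly at time $T$.

Let $\hat X$ be the motion obtained by solving the sticky problem on each ray, where there are at most three particles. By \eqref{mono}, at time $s$ these are ordered by $|\xi|$. In a pair, the inner particle has $\tau>T$ and the outer one has $\tau<T$. So they merge before time $T$, and then follow their barycenter. A particle $\xi\notin I$ has $\tau>T$, and is the outermost one on its ray. It is farther out than the free motion of the outer partner, and than the barycenter, both at time $s$ and at time $T$. By linearity it meets neither of them. Consequently
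\begin{equation}\label{low}
|\hat X_t|\ge(1-t/T)\min r\qquad\text{for }s\le t\le T .
\end{equation}
Distinct rays therefore do not interact before time $T$, and $\hat X$ is a sticky solution on $[s,T]$.

\step2 Let $X$ be any sticky solution, and assume that $X=\hat X$ up to some time $t<T$. Speeds are bounded. By \eqref{low}, no particle reaches the origin during a further time $c'(T-t)$, with $c'>0$ independent of $t$. By Lemma~\ref{L2}(a), all particles stay on their rays during this time, and we can condition on $\vt$. The sticky evolution of finitely many particles is unique, so $X=\hat X$ on this longer interval. Iterating, $X=\hat X$ on $[s,T]$.

\step3 At time $T$, the set $I$ forms a point mass at the origin. It is at rest, by \eqref{mom} and \eqref{key}. The state is one-sided with $e=\e_2$, and each ray carries at most one of the other particles. By Lemma~\ref{L3}, their arrival times are $\tau(\xi)$. Hence $t_*=T$ and $\mu$ has no atoms.

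At a time $t$ slightly larger than $T$, the particles that arrive are $\pm\xi(t)$, where $\xi(t)>\xi_2$ solves $\tau(\xi)=t$. Since $\tau$ and $\vt'$ are even, \eqref{key} shows that $\Xi(t)$ is parallel to
\[
q(\vt)\n(\vt)+q(-\vt)\n(-\vt),\qquad \vt=\vt(\xi(t))\in(0,\tfrac\pi2).
\]
The ratio of the two components of this vector is $-\tanh(\vt+\ell_1\sin\vt)\tan\vt$. This is a nonconstant analytic function on $(-\frac\pi2,\frac\pi2)$, and $\vt(\xi(t))$ is strictly increasing. Thus (R) holds, and Proposition~\ref{P1} applies.
\end{proof}

\section{Non-existence for analytic initial data}
\begin{theorem}\label{T1}
For every $n\ge2$ there exist a real analytic probability density $\bar\rho>0$ on $\R^n$ with finite second moment, and a real analytic, globally Lipschitz velocity $\bar v$, with the following property. The Cauchy problem \eqref{SP}--\eqref{ic} has exactly one sticky solution on $[0,2]$, and no sticky solution on any longer interval.
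\end{theorem}
\begin{proof}
Take Example~\ref{E2} with $s=1$ and $T=2$, and regard $\gamma$ as a curve in $\R^2\times\{0\}\subset\R^n$. Define
\[
\bar\rho(y)=\pi^{-\frac{n-1}2}\,m(y_1)\,e^{-|y-\gamma(y_1)|^2},\qquad
\bar v(y)=-\frac{\gamma(y_1)}{\tau(y_1)}-\big(y-\gamma(y_1)\big).
\]
These data have the stated regularity, and
\[
y+t\bar v(y)=x(t,y_1)+(1-t)\big(y-\gamma(y_1)\big).
\]
The last term has zero first component. By \eqref{mono}, these maps are uniformly bi-Lipschitz for $t$ in compact subsets of $[0,1)$. By Lemma~\ref{L2}(b), every sticky solution is free up to time $1$.

At $t=1$, the hyperplane $\{y_1=\xi\}$ collapses to the point $x(1,\xi)$. Its barycenter was initially $\gamma(\xi)$, so its mean velocity is $-\gamma(\xi)/\tau(\xi)$. From then on the solution stays in $\R^2\times\{0\}$, by \eqref{bar}. The conclusion follows from Lemma~\ref{L5}.
\end{proof}

The collapse of whole hyperplanes forces $\bar v$ to be unbounded. For $n\ge3$ we can instead build the curve out of a one-parameter family of bullets. We use the following facts about globally subanalytic sets.
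\begin{itemize}
\item The class of these sets is closed under Boolean operations and projections, and contains the graphs of analytic functions restricted to compact boxes.
\item A parameter integral of a globally subanalytic function is a finite sum of products of such functions and their logarithms \cite{CM}. It is therefore definable in the o-minimal structure $\R_{\rm an,exp}$ \cite{DMM}.
\item A definable function of one variable is $C^1$ on some right neighborhood of a given point. Its derivative there is either identically zero or nowhere zero \cite{vdD}.
\end{itemize}

\begin{lemma}\label{L6}
On $\R^2$ there exist an analytic probability density $\rho_0>0$ with finite second moment, and an analytic field $v_0$, decaying exponentially together with $Dv_0$ and satisfying $w\wedge v_0(w)=0$, such that the following holds for some $p\ne0$ and $\eta,m_0>0$. For $1<t<1+\eta$ and any sticky solution on $[0,t]$, the mass on the open ray through $p$ at time $t$ is a single point mass $m_0$, located at $(t-1)p$, with velocity $p$.
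\end{lemma}
\begin{proof}
{\bf 1.} For $L$ large, let $c_\pm=(-L,\pm L)$ and $c_0=(-2L,0)$. For $w=R\theta$ with $|\theta|=1$, define
\[
F(w)=\big(1-e^{1-|w-c_+|^2}\big)^2\big(1-e^{-|w-c_-|^2}\big)^3,\qquad
\Phi(R,\theta)=\frac{R^3F(R\theta)}{(1+R^2)^{3/2}} .
\]
The function $F\geq0$ vanishes to order $2$ on the unit circle centered at $c_+$, to order $6$ at $c_-$, and nowhere else. We have $\partial_R\Phi=R^2g$, where
\[
g(w)=3(1+|w|^2)^{-5/2}F+(1+|w|^2)^{-3/2}\,w\cdot\nabla F .
\]
For large $L$, we have $2\le(1+|w|^2)^{5/2}g\le4$ outside the disc $D=\{|w-c_0|\le\frac32L\}$. Let $h=\exp\{k(3L^2-|w-c_0|^2)\}$. On $D$ one has $w_1\le-L/2$ and $h\ge e^{3kL^2/4}$, while $h\le e^{-k(L^2+|w|^2)}$ for $w_1\ge0$. Hence, for large $k$, the function
\[
\rho_0=g-w_1h
\]
is bounded above and below by positive multiples of $(1+|w|^2)^{-5/2}$. Set $a=-w_1h/\rho_0$ and $v_0=-aw$. Up to normalization, these data have the required regularity. They are one-sided with $e=\e_1$.

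\step2 Write $t=1+\delta$. On $H$ we have $(1-ta)\rho_0=g-\delta|w_1|h$. By Lemma~\ref{L3}, on the ray $\theta$ the set $A_t$ extends up to the largest minimizer $R(t,\theta)$ of
\[
\Phi(R,\theta)-\delta\,\Gamma(R,\theta),\qquad
\Gamma(R,\theta)=\int_0^R|\theta_1|\,h(r\theta)\,r^3\,dr\le C\min\{R^4,1\}.
\]
Thus $A_t$ is null for $t<1$, while $A_1$ is the convex hull of the origin and the circle. In particular, $b(1)$ lies in the open second quadrant.

Now let $\delta>0$ be small. Since $\Gamma$ is increasing, $R(t,\theta)\ge R(1,\theta)$. If $R=R(t,\theta)>0$, then $\Phi\le\delta\Gamma$, and hence $F(R\theta)\le C\delta$. So $R\theta$ lies within $C\delta^{1/2}$ of the circle, or within $C\delta^{1/6}$ of $c_-$.

Consider the first case. On rays that meet the circle, $R(t,\theta)-R(1,\theta)\le C\delta^{1/4}$. The other rays of this kind fill an angle $O(\delta^{1/2})$. Together they contribute $O(\delta^{1/4})$ to $M(t)-M(1)$.

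The second case occurs on every ray making an angle less than $c\,\delta^{1/6}$ with $c_-$, for a small $c>0$, because there $\Phi<\delta\Gamma$ at $R=|c_-|$. The rays of the second kind therefore contribute a vector of length comparable to $\delta^{1/6}$, whose direction tends to that of $c_-$. Since $c_-$ is not parallel to $b(1)$, we conclude that
\[
|M(1+\delta)\wedge b(1)|\asymp\delta^{1/6}\qquad\text{as }\delta\downarrow0 .
\]

\step3 For small $\delta$, the minimization takes place on a fixed compact range of $R$. Hence the sets $A_t$ form a bounded, globally subanalytic family, and $M$ is definable. By Step 2, $M\wedge b(1)$ is not constant on any right neighborhood of $1$. So, on some interval $(1,1+\eta)$, $M$ is $C^1$ and $M'\wedge b(1)\ne0$. Lemma~\ref{L4}(ii) gives the result, with $p=-b(1)$.
\end{proof}

\begin{theorem}\label{T2}
For every $n\ge3$ there exist a real analytic probability density $\bar\rho>0$ with finite second moment, and a real analytic, bounded, globally Lipschitz velocity $\bar v$, such that \eqref{SP}--\eqref{ic} has no global sticky solution.
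\end{theorem}
\begin{proof}
It suffices to treat $n=3$. Further coordinates can be given zero velocity and a Gaussian density. They remain constant along trajectories, and one can condition on them.

\step1 In the notation of Lemma~\ref{L6}, set
\[
s=1+\frac\eta2,\qquad d=\frac{\eta|p|}4,\qquad S=2\|v_0\|_\infty,\qquad T=s+\frac d{4S},
\]
and take Example~\ref{E2} with these values of $s$ and $T$. For a small $\delta>0$, let $\alpha=1-\delta f$ and $\beta=1-\delta f/\tau$. These functions of $\xi$ are uniformly close to $1$. For $(\xi,w)\in\R\times\R^2$ define
\[
\bar\rho(\xi,w)=\frac{m(\xi)}{\alpha^2}\,\rho_0\Big(\frac w\alpha\Big),\qquad
\bar v(\xi,w)=\Big(-\frac\xi\tau\,,\ \beta\,v_0\Big(\frac w\alpha\Big)\Big).
\]
These data have the stated regularity. Suppose that a sticky solution exists on $[0,T']$, where $T'=s+d/(3S)>T$.

\step2 By \eqref{mono} and Lemma~\ref{L2}(b), the first coordinate moves freely up to time $s$, and its initial value $\xi$ is $\F_s$-measurable. Condition on $\xi$, divide $w$ by $\alpha$, and multiply time by $\beta/\alpha$. This gives a planar sticky solution with data $(\rho_0,v_0)$, up to the time $s\beta/\alpha\in(1,1+\eta)$.

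By Lemma~\ref{L6}, at time $s$ the mass in the open half-plane $\mathcal H=\{w=\lambda p,\ \lambda>0\}$ consists of one bullet for each $\xi$. The bullets have mass distribution $m_0\,m(\xi)\,d\xi$, first coordinate $x_1(s,\xi)$, and
\[
w=(s\beta-\alpha)p=\big(s-1+\delta\,x_2(s,\xi)\big)p,\qquad
\dot w=\beta p=\big(1-\delta f/\tau\big)p .
\]
For small $\delta$, they all satisfy $|w|\ge d$.

\step3 The $w$-component of every velocity has length at most $S$. Apply Lemma~\ref{L2}(a) to this component. During $[s,T']$ the bullets stay in $\mathcal H$, with $|w|\ge2d/3$. Any other particle can enter $\mathcal H$ only through the axis $w=0$, and then stays in the region $|w|\le d/3$. So the bullets form a subsystem on $[s,T']$. Writing $w=(t-1+\delta x_2)p$, we obtain a sticky solution $(x_1,x_2)$ of the problem in Lemma~\ref{L5} on $[s,T']$. This is a contradiction.
\end{proof}

\section{Non-existence for an arbitrary smooth density}
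We now prescribe the density. The plan is to set up two ``guns'' in a gas at rest. Their bullets collide head-on at the muzzle of the second gun, and stop. The second gun keeps firing in a turning direction, so that Proposition~\ref{P1} applies.

We first fix two profiles. Let $\phi(y)=c_1\exp\{-1/(1-(y-2)^2)\}$ on $(1,3)$ and $\phi=0$ elsewhere. Choose $c_1$ so that $\max_{N>0}N^{-1}\int_0^N\phi=1$; then $\log c_1>1$. Let $\N(u)$ be the largest minimizer of $N-u\int_0^N\phi$ over $N\ge0$. For $u<1$ it is zero. For $u\ge1$ it is the larger root of $u\phi=1$, namely
\[
\N(u)=2+\sqrt{1-1/\log(c_1u)} .
\]
This is an increasing concave function of $\log u$. Hence $u\N'(u)$ is positive and decreasing for $u>1$.

Let $\chi$ be smooth, with $\chi=1$ on $(-\infty,0]$, $\chi'<0$ on $(0,1)$, and $\chi=0$ on $[1,\infty]$. The function $\Q(u)=\int_0^1\N(u\chi(y))\,dy$ is continuous and vanishes for $u\le1$. For $u>1$, setting $y(u)=\chi^{-1}(1/u)$, we have
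\[
\Q'(u)=\N(1)\,y'(u)+\int_0^{y(u)}\chi\,\N'(u\chi)\,dy\ \ge\ \N(1)\,y'(u)+y(u)\,\N'(u).
\]
The function $y(u)$ is positive and increasing, and $y'(u)\to\infty$ as $u\downarrow1$. Therefore the ratio $\kappa=\N'/\Q'$ satisfies, for some constant $\bar\kappa$,
\begin{equation}\label{kap}
0<\kappa(u)\le\bar\kappa\quad\text{for }u>1,\qquad\qquad\lim_{u\downarrow1}\kappa(u)=0 .
\end{equation}

Let $\rho$ be a smooth function on the unit ball $B(0,1)$ with
\begin{equation}\label{rho}
\|\rho-1\|_{C^1}\le1/2 .
\end{equation}
Below, all constants depend only on $n$. A gun is specified by a point $z$ with $|z|\le\frac12$, orthonormal vectors $p_1,p_2$, a firing time $t_0>0$, and a small size $\lambda>0$. On the unit sphere, define
\[
h_i(\theta)=\begin{cases}2^n\,|\theta-(\theta\cdot p_i)p_i|^{n-1}&\text{if }\theta\cdot p_i<0,\\ +\infty&\text{otherwise,}\end{cases}
\qquad g=\chi(h_1-1)+\chi(h_2).
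\]
The function $g$ is smooth, because $\chi-1$ is flat at $0$. It is supported in two disjoint caps of angular radius at most $\pi/6$, centered at $-p_1$ and $-p_2$. For $x=z+r\theta$ set
\begin{equation}\label{gun}
N(x)=\int_0^rs^n\rho(z+s\theta)\,ds,\qquad
v(x)=-\frac{g(\theta)}{t_0}\,\phi\Big(\frac{N(x)}\lambda\Big)\,(x-z).
\end{equation}
Extended by zero, $v$ is smooth and supported in the compact set $K=\{\theta\in\operatorname{supp}g,\ N\le3\lambda\}$, which includes $z$. On the support of $v$ we have $r\asymp\lambda^{1/(n+1)}$, and hence $|Dv|\le C/t_0$. Finally, define the closed planar sector
\[
\Sigma=\big\{z+s\big((1+k)p_1+p_2\big):\ s\ge0,\ 0\le k\le\bar\kappa\big\}.
\]

\begin{lemma}\label{L7}
Let $\bar\rho$ be absolutely continuous, with density $\rho$ on $K$. Every sticky solution with data $(\bar\rho,v)$ has the following properties.
\begin{itemize}
\item[(i)] No mass reaches $z$ before time $t_0$. At time $t_0$ a bullet forms there, with momentum $c_*\lambda p_1/t_0$, where $c_*>0$ is a constant. It then travels with a constant speed $\asymp\lambda^{1/(n+1)}/t_0$, determined by $\rho$ and the parameters of the gun.
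\item[(ii)] The mass arriving at a time $t>t_0$ leaves in the direction of $(1+\kappa(t/t_0))p_1+p_2$.
\item[(iii)] Apart from the bullet, the particles starting in $K$ remain in $K\cup\Sigma$.
\end{itemize}
\end{lemma}
\begin{proof}
With $z$ as origin, the data are one-sided with $e=(p_1+p_2)/\sqrt2$. On $K$ we have $r\rho\,dx=dN\,d\theta$. Lemma~\ref{L3} therefore gives
\begin{equation}\label{At}
A_t=\big\{N\le\lambda\,\N\big(t\,g(\theta)/t_0\big)\big\}.
\end{equation}
Projecting the hemisphere onto $p_i^\perp$, one finds $\int G(h_i(\theta))\,\theta\,d\theta=-c_n\,p_i\int_0^2G(y)\,dy$ for every bounded $G$ vanishing on $[2,\infty]$, with $c_n>0$. Thus, for $u=t/t_0$,
\[
M(t)=\lambda\int\N(u\,g(\theta))\,\theta\,d\theta=-c_n\lambda\big[(\N(u)+\Q(u))\,p_1+\Q(u)\,p_2\big].
\]
This function jumps by $-c_n\lambda\N(1)p_1$ at $t_0$ and is $C^1$ afterwards. So (ii) follows from Lemma~\ref{L4}(i), and (iii) from (ii) and \eqref{kap}. By \eqref{At}, the set $A_{t_0}$ has mass $\asymp\lambda^{n/(n+1)}$. Then (i) follows from \eqref{bar} and Lemma~\ref{L4}(ii), with $c_*=c_n\N(1)$.
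\end{proof}

\begin{proposition}\label{P2}
There is a constant $\Lambda=\Lambda(n)$ with the following property. For every smooth $\rho$ satisfying \eqref{rho}, there is $\bar v\in C_c^\infty(B(0,1))$ with $|D\bar v|\le\Lambda$ such that, for any absolutely continuous $\bar\rho$ with density $\rho$ on $B(0,1)$, no sticky solution exists on $[0,1]$.
\end{proposition}
\begin{proof}
{\bf 1.} The first gun has $z=-\frac12\e_1$, $(p_1,p_2)=(\e_1,\e_2)$, $t_0=1$, and size $\lambda$. Call $v_1,K_1,\Sigma$ its field and its sets, and $A^1$ its bullet. Left alone, this bullet reaches the origin at a time $T^*\asymp\lambda^{-1/(n+1)}$. Fix a constant $\delta<1/10$ such that $\dist(0,\Sigma)\ge4\delta$.

The second gun has $z=0$, $(p_1,p_2)=(-\e_1,\e_2)$, $t_0=T^*$, and size $\lambda T^*\asymp\lambda^{n/(n+1)}$. Call $v_2,K_2,A^2$ its field, its set and its bullet. The two bullets have opposite momenta $\pm c_*\lambda\e_1$.

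Fix $\lambda$, depending only on $n$, so small that $K_1\subset B(-\frac12\e_1,\delta)$ and $K_2\subset B(0,\delta)$. Let $\bar v=v_1+v_2$. We shall prove that no sticky solution exists on $[0,T]$ if $T>T^*$. Since $T^*$ and $|D\bar v|$ are bounded by constants, the proposition then follows by rescaling time. Suppose that $X$ is such a solution.

\step2 We claim that the guns do not interact before time $T^*$. Fix $t_1\in(1,T^*)$. Let $E$ be the union of $K_1$, $\Sigma$, and the segment that the first bullet would cover by time $t_1$. The set $K_2$ meets the negative $x_1$-axis only at the origin, so $2d:=\dist(E,K_2)>0$. Let $U$ be the open $d$-neighborhood of $K_2$.

Assume that $\{X_s\in U\}=U$ for some $s\le t_1$, as is the case for $s=0$. Then $U$ and its complement are subsystems on $[0,s]$, each containing one gun. By Lemma~\ref{L7}, all the particles with $V_0\ne0$ are in $E\cup K_2$ at time $s$. By \eqref{rest}, $V_s=0$ at distance less than $d$ from $\partial U$. Lemma~\ref{L2}(c) extends the identity $\{X_t\in U\}=U$ by the fixed time $d/(2\|\bar v\|_\infty)$. After finitely many steps we reach $t_1$, proving the claim.

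\step3 Hence, up to time $T^*$, the particles from $K_2$ remain in $K_2$, and those from $K_1\setminus A^1$ remain in $K_1\cup\Sigma$. By \eqref{rest}, any particle other than $A^1$ that meets the open set $B(0,4\delta)\setminus K_2$ is at rest throughout $[0,T^*]$. In particular $\{X_t\in K_2\}=K_2$ for $t<T^*$. So $K_2$ is a subsystem on $[0,T^*]$, and Lemma~\ref{L7} applies to it. We obtain
\[
Z:=\{X_{T^*}=0\}=A^1\cup A^2,\qquad
\Omega':=\{|X_{T^*}|<2\delta\}=B(0,2\delta)\cup A^1 .
\]
The two momenta cancel, so $V_{T^*}=0$ on $Z$. Moreover, $V_{T^*}=0$ where $\delta<|X_{T^*}|<3\delta$. By Lemma~\ref{L2}(c), after decreasing $T>T^*$ we may assume that $\Omega'$ is a subsystem on $[0,T]$.

\step4 On $\Omega'$, change the history of the particles in $Z$ by keeping them at the origin for $0\le t\le T^*$. No other particle of $\Omega'$ visits the origin during this time, and $V_{T^*}=0$ on $Z$. The result is therefore again a sticky solution on $[0,T]$. Its initial data are
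\[
\bar\rho(Z)\,\delta_0+\bar\rho|_{B(0,2\delta)\setminus A^2}\qquad\text{and}\qquad v_2 ,
\]
where $\delta_0$ is the Dirac mass at the origin. These data are one-sided, with zero velocity on $H^+$.

On each ray, we have only removed the initial segment belonging to $A^2$. For $t\ge T^*$ the largest minimizers \eqref{At} of the second gun contain this segment, so the new minimizers are $A_t\setminus A^2$. Thus $t_*=T^*$, and $\Xi(t)$ is the direction of $-(1+\kappa(t/T^*))\e_1+\e_2$. By \eqref{kap}, this direction has a limit as $t\downarrow T^*$, and never equals that limit. Hence (R) holds, contradicting Proposition~\ref{P1}.
\end{proof}

In the last two theorems, $n\ge2$ and $\bar\rho$ is any probability density with finite second moment which is smooth and positive on some nonempty open set $O$. This includes every smooth density with finite second moment, and the uniform density on a cube.

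\begin{theorem}\label{T3}
Let $T>0$ and $z\in O$. For all sufficiently small $R>0$, there exists $\bar v\in C_c^\infty(B(z,R))$, with $|D\bar v|\le\Lambda/T$, such that \eqref{SP}--\eqref{ic} has no sticky solution on $[0,T]$. This remains true if the density is changed arbitrarily outside $B(z,R)$.
\end{theorem}
\begin{proof}
For small $R$, the function $\rho(x)=\bar\rho(z+Rx)/\bar\rho(z)$ satisfies \eqref{rho}. Let $v$ be the field given by Proposition~\ref{P2}, and take $\bar v(x)=\frac RT\,v\big(\frac{x-z}R\big)$.
\end{proof}

\begin{theorem}\label{T4}
Let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing, with $\omega(r)/r\to\infty$ as $r\to0$. There exists a continuous, compactly supported velocity $\bar v$, smooth outside one point and belonging to $W^{1,p}$ for all $p<\infty$, such that
\[
|\bar v(x)-\bar v(y)|\le\omega(|x-y|)\qquad\text{for all }x\ne y,
\]
and \eqref{SP}--\eqref{ic} has no sticky solution on $[0,T]$ for any $T>0$.
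\end{theorem}
\begin{proof}
Choose disjoint balls $B(z_k,2d_k)\subset O$ shrinking to a point, and let $T_k=d_k/4$. Theorem~\ref{T3} gives fields $v_k\in C_c^\infty(B(z_k,R_k))$ with no sticky solution on $[0,T_k]$. They satisfy
\[
|v_k(x)-v_k(y)|\le\frac\Lambda{T_k}\min\{|x-y|,\,2R_k\}.
\]
Take $R_k<d_k/2$ so small that the right side is at most $2^{-k}\omega(|x-y|)$, and also $|v_k|\le2^{-k}$ and $\|Dv_k\|_{L^p}\le2^{-k}$ for $1\le p\le k$. Then $\bar v=\sum_{k\ge1}v_k$ has the stated regularity, and $|\bar v|\le1$.

Suppose a sticky solution exists on $[0,T]$, and choose $k$ with $T_k\le T$. By Lemma~\ref{L2}(c), the ball $B(z_k,d_k)$ is a subsystem on $[0,T_k]$. Its initial velocity is $v_k$, which contradicts Theorem~\ref{T3}.
\end{proof}

\begin{remark}
For a concave modulus $\omega$, the ratio $\omega(r)/r$ is monotone. Theorem~\ref{T4} and Lemma~\ref{L2}(b) thus give an exact criterion, for each of the above densities: all velocities with modulus $\omega$ admit a local sticky solution if and only if $\omega(r)=O(r)$. Moreover, if $\bar v$ is as in Theorem~\ref{T3}, then $\ve\bar v$ has no global sticky solution for any $\ve>0$. Global existence therefore fails for arbitrarily $C^\infty$-small perturbations of a gas at rest.
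\end{remark}

\end{document}
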